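\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of well posedness for multi-dimensional junction problems with Kirchhoff conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Lions and Souganidis on comparison and existence for coercive, possibly nonconvex, Hamilton--Jacobi equations on a multi-dimensional junction with a Kirchhoff condition. We double only the tangential variables, separate the two copies by Taylor's formula, and optimize over each copy. What remains is an elementary statement about slopes of functions of one variable. The proof needs no blow-up, no regularization of the sub- or super-solution and no vertex test function.
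\end{abstract}

\noindent{\bf AMS Class. Numbers.} 35F21, 35D40, 35B51, 35R02.

\section{Notation and terminology}

Fix integers $d,K\geq1$ and a time $T>0$. The star $I$ consists of $K$ copies $I_1,\ldots,I_K$ of $[0,\infty)$ glued at $0$, with the path distance. A point of $I_i$ is denoted by its coordinate $z\geq0$, and a function of the real variable $z$ is also regarded as a function on $I$, the same on every branch. We set $\Pi_i=\R^{d-1}\times I_i$, $\Pi=\R^{d-1}\times I$ and $L=\R^{d-1}\times\{0\}$, and write $x=(x',z)$. A subscript $i$ on a function denotes its restriction to the $i$-th branch. The normal coordinate in \cite{LS2} is $-z$. This changes the sign of the normal derivatives and has no effect on the hypotheses.

Time is counted among the tangential variables. We put $\xi=(x',t)$ and $\zeta=(y',s)$, both always in $\R^{d-1}\times[0,T]$, and write $u(\xi,z)$ for $u(x,t)$.

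A test function is a continuous function on $\Pi\times[0,T]$ which is $C^1$ on each $\Pi_i\times[0,T]$. Differential inequalities are understood in the viscosity sense. Thus a sub-solution $u$ is real valued and upper semicontinuous, and its inequalities are required, with the derivatives of $\phi$ in place of those of $u$, at every point with $t>0$ where $u-\phi$ has a local maximum relative to $\Pi\times[0,T]$ for a test function $\phi$. Super-solutions are lower semicontinuous and are tested at local minima. A modulus is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$.

Finally, let $W:[0,\rho]\to\R$ with $W(0)=0$. We denote by $\partial^+W$ the set of all limits in $[-\infty,\infty]$ of sequences $\theta_n'(z_n)$, where $\theta_n\in C^1(\R)$, $W-\theta_n$ has a local maximum at $z_n\in(0,\rho)$, $z_n\to0$ and $W(z_n)\to0$. We set $\partial^-W=-\partial^+(-W)$.

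\section{Introduction}

Lions and Souganidis \cite{LS2}, following their one-dimensional study \cite{LS1}, proved that Hamilton--Jacobi equations on $\Pi$ coupled by a Kirchhoff condition on $L$ are well posed without any convexity. The purpose of this note is to give a simpler proof, written out in every dimension.

For convex and quasi-convex Hamiltonians, where control theory and vertex test functions are available, see Imbert and Monneau \cite{IM1,IM2}, Barles, Briani, Chasseigne and Imbert \cite{BBCI} and the book of Barles and Chasseigne \cite{BC}. Earlier proofs in the nonconvex case are discussed after the statement of the theorem.

Given $B\in\R$, let $G(r_1,\ldots,r_K)=-\sum_i r_i-B$. The problem is
\begin{equation}\label{eq}
\begin{cases}
u_{i,t}+H_i(Du_i,u_i,x,t)=0 &\text{in } (\Pi_i\setminus L)\times(0,T],\\[1mm]
\min\big(G(u_{1,z},\ldots,u_{K,z}),\ \min_i(u_{i,t}+H_i(Du_i,u_i,x,t))\big)\leq0 &\text{on } L\times(0,T],\\[1mm]
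\max\big(G(u_{1,z},\ldots,u_{K,z}),\ \max_i(u_{i,t}+H_i(Du_i,u_i,x,t))\big)\geq0 &\text{on } L\times(0,T],
\end{cases}
\end{equation}
where the second line is the condition for sub-solutions and the third the one for super-solutions. The hypotheses are those of \cite{LS2}: there is $C>0$ such that, for all $i$,
\begin{equation}\label{H}
\begin{cases}
H_i(p,u,x,t)\to\infty \text{ as } |p|\to\infty, \text{ uniformly in $x$, $t$ and bounded $u$},\\[1mm]
|H_i(p,u,x,t)-H_i(p,v,x,s)|\leq C(|u-v|+|t-s|),\\[1mm]
H_i \text{ is uniformly continuous on each set where $p$ and $u$ are bounded.}
\end{cases}
\end{equation}
For existence we also use
\begin{equation}\label{Hb}
\sup_{i,x,t}|H_i(0,0,x,t)|<\infty.
\end{equation}
This condition is left implicit in \cite{LS2}. It costs no generality: if it fails, \eqref{eq} has no bounded solution at all, as we check at the end of Section~\ref{sec:ex}.

\begin{theorem}[Lions and Souganidis]\label{main}
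Assume \eqref{H}.
\begin{itemize}
\item[(a)] If $u,v\in BUC(\Pi\times[0,T])$ are a sub-solution and a super-solution of \eqref{eq} and $u(\cdot,0)\leq v(\cdot,0)$, then $u\leq v$ on $\Pi\times[0,T]$.
\item[(b)] Under \eqref{Hb}, every $u_0\in BUC(\Pi)$ is the initial value of exactly one solution of \eqref{eq} in $BUC(\Pi\times[0,T])$.
\end{itemize}
\end{theorem}

The main work in proving (a) is to pass from \eqref{eq} to a stationary problem in the single variable $z$. In \cite{LS2} this is done with sup- and inf-convolutions, a continuity property of the derivatives of semiconvex functions, a blow-up, a truncation of the super-solution and a half-relaxed limit. Barles and Chasseigne \cite{BC} extend the method to semicontinuous solutions, again with tangential regularization, and Morfe \cite{M} quantifies it by working at a small positive scale. The closest work to ours is that of Forcadel, Imbert and Monneau \cite{FIM1,FIM2}, which treats dynamic boundary conditions with a stronger coupling between the variables than \eqref{H} allows; see Forcadel and Monneau \cite{FM} for junctions. They double the tangential variables, prove a Lipschitz estimate for a sup-convolution of $u$, blow up $u$ and $v$ at two different points, and then take the supremum and the infimum of the two half-relaxed limits over the tangential variables.

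Our observation is that this last operation can be applied directly to $u$ and $v$, after subtracting suitable paraboloids. The paraboloids force the optimal points to converge, and this freezes the tangential derivatives. The regularization, the Lipschitz estimate, the blow-ups and the relaxed limits then become unnecessary. The same argument covers maximum points away from $L$, so the normal variable is never doubled.

The other ingredients are known in substance, and we include their proofs. Versions of Lemma~\ref{slopes} appear in \cite{LS2}, which refers for it to Jensen and Souganidis \cite{JS}, and in \cite{IM1,BC,FIM1}. Lemma~\ref{star} is a form of the one-dimensional argument of \cite{LS2}, arranged as in \cite{FIM1,FIM2} and in Barles, Ley and Topp \cite{BLT}; we state it for closed sets, so that its last step is just the connectedness of an interval. Separating variables with a quadratic majorant is a device from the proof of the theorem on sums, see Crandall, Ishii and Lions \cite{CIL}. Existence is obtained by Ishii's version of Perron's method \cite{I}.

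\subsection*{Organization of the paper}
Section~\ref{sec:1d} contains the facts about functions of one variable. Part (a) of Theorem~\ref{main} is proved in Section~\ref{sec:cp} and part (b) in Section~\ref{sec:ex}.

\section{Two general lemmas}\label{sec:1d}

No equation appears in this section. The first lemma produces elements of $\partial^+W$ from difference quotients at the origin.

\begin{lemma}\label{slopes}
Let $W:[0,\rho]\to\R$ be upper semicontinuous with $W(0)=0$. If $r\in(-\infty,\infty]$ and
\[
\liminf_{z\to0^+}\frac{W(z)}z\leq r\leq\limsup_{z\to0^+}\frac{W(z)}z,
\]
then $r\in\partial^+W$.
\end{lemma}

\begin{proof}
Let $0<\kappa<\rho$. If $r$ is finite, choose $y\in(0,\kappa)$ with $W(y)\leq(r+\kappa)y$ and put
\[
\theta(z)=(r-\kappa)z+2\kappa z^2/y,
\]
so that $|\theta'-r|\leq3\kappa$ on $[0,y]$. If $r=\infty$, put $y=\kappa$ and $\theta(z)=\max(1,W(\kappa))\,z/\kappa$.

In both cases $W-\theta\leq0$ at $0$ and at $y$, while $\theta'(0)<\limsup_{z\to0^+}W(z)/z$. Hence $W-\theta$ has a positive maximum over $[0,y]$ at an interior point $z_\kappa$. As $\kappa\to0$ we have $z_\kappa\to0$ and $\theta'(z_\kappa)\to r$. Moreover $W(z_\kappa)\to0$, by upper semicontinuity and because $W(z_\kappa)>\theta(z_\kappa)$.
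\end{proof}

In the second lemma, $S_i$ and $E_i$ stand for the sets of normal slopes at which the sub- and the super-solution inequality hold on the $i$-th branch.

\begin{lemma}\label{star}
Let $U$ and $V$ be real valued functions on $\{z\in I:z\leq\rho\}$, upper and lower semicontinuous respectively, with $U\leq V$ and $U(0)=V(0)=0$. Let $S_i\subset\R$ be compact and $E_i\subset\R$ closed, and assume that
\begin{itemize}
\item[(i)] $\partial^+U_i\subset S_i$ and $\R\cap\partial^-V_i\subset E_i$ for all $i$;
\item[(ii)] if $r\in\R^K$, $G(r)>0$ and $U_i(z)\leq r_iz$ near $0$ for all $i$, then $r_i\in S_i$ for some $i$;
\item[(iii)] if $r\in\R^K$, $G(r)<0$ and $V_i(z)\geq r_iz$ near $0$ for all $i$, then $r_i\in E_i$ for some $i$.
\end{itemize}
Then $S_i\cap E_i\neq\emptyset$ for some $i$.
\end{lemma}

\begin{proof}
Suppose that $S_i\cap E_i=\emptyset$ for all $i$, and set
\[
p_i=\limsup_{z\to0^+}\frac{U_i(z)}z,\qquad q_i=\liminf_{z\to0^+}\frac{V_i(z)}z.
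\]
By Lemma~\ref{slopes} and (i), each $p_i$ either belongs to $S_i$ or equals $-\infty$. If $p_i=-\infty$, we contradict (ii) by fixing $r_j>p_j$ outside $S_j$ for $j\neq i$ and taking $r_i$ very negative. Thus $p_i\in S_i$ for all $i$.

Since $U\leq V$, we have $p_i\leq\limsup_{z\to0^+}V_i(z)/z$. If $q_i\leq p_i$, Lemma~\ref{slopes} applied to $-V_i$ would give $p_i\in E_i$. Hence $p_i<q_i$ and, by the same lemma, either $q_i\in E_i$ or $q_i=\infty$.

The interval $[p_i,q_i]\cap\R$ therefore meets $S_i$ and is not contained in it. Being connected, it is not covered by the disjoint closed sets $S_i$ and $E_i$, so the open set
\[
O_i=(p_i,q_i)\setminus(S_i\cup E_i)
\]
is not empty. Choose $r\in O_1\times\cdots\times O_K$ outside the hyperplane $\{G=0\}$. Then $U_i(z)\leq r_iz\leq V_i(z)$ near $0$ for all $i$, and either (ii) or (iii) fails.
\end{proof}

\section{Time dependent junctions: comparison}\label{sec:cp}

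We begin with an informal description of the argument. If $u$ and $v$ were smooth and $u-v$ had a maximum at $(\bar\xi,0)$, we would apply Lemma~\ref{star} to their restrictions to the star $\{\xi=\bar\xi\}$. For nonsmooth $u$ this does not work, because a function touching the restriction need not come from a test function for $u$. We therefore replace the restriction by $U(z)=\max_\xi(u-\phi)(\xi,z)$, with $\phi$ a paraboloid. If $\theta$ touches $U$ from above, then $\phi+\theta$ touches $u$ from above at the maximizing $\xi$. When $\phi$ is steep enough, this point is close to $\bar\xi$, so the tangential derivatives are close to $D_\xi\phi(\bar\xi,0)$.

The next lemma makes this precise. Its conclusion is the pair of inequalities that doubling all the variables would give if there were no junction. For $P=(p',a)\in\R^{d-1}\times\R$ we abbreviate
\[
F_i(P,r,u,\xi,z)=a+H_i((p',r),u,(x',z),t).
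\]

\begin{lemma}\label{key}
Assume \eqref{H}. Let $u$ be a sub-solution and $v$ a super-solution of \eqref{eq}, and let $\Psi\in C^2(\R^d\times\R^d\times\R)$ satisfy $\Psi_z=0$ at $z=0$. Suppose that $u(\xi,z)-v(\zeta,z)-\Psi(\xi,\zeta,z)$ attains its maximum at $(\bar\xi,\bar\zeta,\bar z)$, where $\bar t,\bar s>0$. Let $\bar u,\bar v,P,Q,\mu$ be the values of $u,v,D_\xi\Psi,-D_\zeta\Psi,\Psi_z$ at this point. Then there are $i$, with $\bar z\in I_i$, and $r\in\R$ such that
\begin{equation}\label{two}
F_i(P,r+\mu,\bar u,\bar\xi,\bar z)\leq0\leq F_i(Q,r,\bar v,\bar\zeta,\bar z).
\end{equation}
\end{lemma}

\begin{proof}
For each $i$ with $\bar z\in I_i$, let $S_i$ and $E_i$ be the sets of $r\in\R$ satisfying the first and the second inequality in \eqref{two}. Both are closed, and $S_i$ is bounded by coercivity. We must show that they meet for some $i$.

\smallskip
\noindent\emph{Step 1: separation of the variables.} Fix $0<\rho<\min(\bar t,\bar s)$, with $\rho<\bar z$ if $\bar z\neq0$, and restrict $\xi,\zeta,z$ to the closed balls of radius $\rho$ about $\bar\xi,\bar\zeta,\bar z$. Put
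\begin{align*}
\phi(\xi,z)&=\bar u+P\cdot(\xi-\bar\xi)+\mu(z-\bar z)+A\big(|\xi-\bar\xi|^2+(z-\bar z)^2\big),\\
\psi(\zeta)&=\bar v+Q\cdot(\zeta-\bar\zeta)-A|\zeta-\bar\zeta|^2.
\end{align*}
For $A$ large, the maximum property and Taylor's formula for $\Psi$ give
\begin{equation}\label{sep}
(u-\phi)(\xi,z)+|\xi-\bar\xi|^2\leq(v-\psi)(\zeta,z)-|\zeta-\bar\zeta|^2.
\end{equation}
Define
\[
U(z)=\max_\xi\,(u-\phi)(\xi,z),\qquad V(z)=\min_\zeta\,(v-\psi)(\zeta,z).
\]
By compactness, $U$ is upper and $V$ is lower semicontinuous. By \eqref{sep} we have $U\leq V$, and since $U(\bar z)\geq0\geq V(\bar z)$, both functions vanish at $\bar z$.

\smallskip
\noindent\emph{Step 2: the slopes of $U$ and $V$.} Suppose that $U-\theta_n$, with $\theta_n\in C^1(\R)$, has a local maximum at $z_n\in I_i\setminus\{0\}$, and that $z_n\to\bar z$ and $U(z_n)\to0$. We claim that the sequence $\theta_n'(z_n)$ is bounded and that its limit points lie in $S_i$.

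Let $\xi_n$ be a maximizer in the definition of $U(z_n)$. By upper semicontinuity and \eqref{sep} with $\zeta=\bar\zeta$, any limit point $\xi$ of $(\xi_n)$ satisfies
\[
0\leq(u-\phi)(\xi,\bar z)\leq-|\xi-\bar\xi|^2.
\]
Hence $\xi_n\to\bar\xi$ and $u(\xi_n,z_n)=U(z_n)+\phi(\xi_n,z_n)\to\bar u$. For large $n$ the constraint $|\xi-\bar\xi|\leq\rho$ is inactive, so $u-\phi-\theta_n$ has a local maximum at $(\xi_n,z_n)$ and
\[
F_i\big(P+2A(\xi_n-\bar\xi),\ \theta_n'(z_n)+\mu+2A(z_n-\bar z),\ u(\xi_n,z_n),\ \xi_n,\ z_n\big)\leq0.
\]
The claim follows from the coercivity and the continuity of $H_i$. In the same way, if $V-\theta_n$ has a local minimum at $z_n\in I_i\setminus\{0\}$, with $z_n\to\bar z$ and $V(z_n)\to0$, then the finite limit points of $\theta_n'(z_n)$ lie in $E_i$.

\smallskip
\noindent\emph{Step 3: the case $\bar z=0$.} Here $\mu=0$, and we apply Lemma~\ref{star}. Hypothesis (i) is Step~2. If $U_i(z)\leq r_iz$ near $0$ for all $i$, then the test function equal to $\phi+r_iz$ on the $i$-th branch touches $u$ from above at $(\bar\xi,0)$. The second line of \eqref{eq} says that $G(r)\leq0$ or $r_i\in S_i$ for some $i$, which is (ii). Likewise, testing $v$ with $\psi+r_iz$ at $(\bar\zeta,0)$ gives (iii).

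\smallskip
\noindent\emph{Step 4: the case $\bar z\in I_i\setminus\{0\}$.} Regard $[\bar z-\rho,\bar z+\rho]$ as a star with the two branches $z=\bar z\pm\sigma$, $0\leq\sigma\leq\rho$. We apply Lemma~\ref{star} with the sets $\pm S_i$, $\pm E_i$ and with $G=-(r_++r_-)$. Again (i) is Step~2. If $U(\bar z\pm\sigma)\leq r_\pm\sigma$ for small $\sigma$ and $r_++r_-<0$, then $U(z)\leq r_+(z-\bar z)$ on both sides of $\bar z$, and Step~2 with $z_n=\bar z$ gives $r_+\in S_i$. This is (ii), and (iii) follows by reversing the inequalities. On either branch the conclusion of the lemma is that $S_i\cap E_i\neq\emptyset$.
\end{proof}

The junction plays no further role in the comparison. We state the result for semicontinuous functions and with a modulus, since this form takes no more effort and is the one used for existence.

\begin{proposition}\label{cp}
Assume \eqref{H}. Let $u$ be a bounded sub-solution and $v$ a bounded super-solution of \eqref{eq} such that $u\leq u_0+\omega_0(t)$ and $v\geq u_0-\omega_0(t)$ for some $u_0\in BUC(\Pi)$ and some modulus $\omega_0$. Then there is a modulus $\omega$ such that
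\[
u(\xi,z)-v(\zeta,z)\leq\omega(|\xi-\zeta|)\quad\text{for all }\xi,\zeta,z.
\]
In particular, $u\leq v$.
\end{proposition}

Theorem~\ref{main}(a) follows by taking $u_0=u(\cdot,0)$ and, for $\omega_0$, a common modulus of continuity of $u$ and $v$.

\begin{proof}
We may assume that $\omega_0$ is also a modulus of continuity of $u_0$. Let $\lambda=C+1$, $M=(\sup|u|+\sup|v|)^{1/2}$ and $M_1=2Me^{\lambda T}$. If the conclusion fails, there is $\delta>0$ such that $u(\xi,z)-v(\zeta,z)\geq2\delta e^{\lambda T}$ at points where $|\xi-\zeta|$ is arbitrarily small. Given $0<\alpha\leq\ep$, we can therefore choose $\beta\in(0,\alpha]$ so small that
\[
m:=\max_{\xi,\zeta,z}\Big[e^{-\lambda t}\big(u(\xi,z)-v(\zeta,z)\big)-\chi\Big]\geq\delta,
\quad\text{where}\quad
\chi=\frac{(t-s)^2}{\ep^2}+\frac{|x'-y'|^2}{\alpha^2}+\beta^2(|x'|^2+z^2).
\]
Let $(\bar\xi,\bar\zeta,\bar z)$ be a maximum point. There $\chi\leq M^2$, so that
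\[
|\bar t-\bar s|\leq M\ep,\qquad|\bar x'-\bar y'|\leq M\alpha,\qquad\beta^2|(\bar x',\bar z)|\leq M\alpha.
\]
Put $\Psi=e^{\lambda t}(m+\chi)$. Then $u(\xi,z)-v(\zeta,z)\leq\Psi$, with equality at $(\bar\xi,\bar\zeta,\bar z)$, and in particular $\bar u-\bar v\geq\delta$. If $\bar t=0$ or $\bar s=0$, then $\bar u-\bar v\leq3\omega_0(M\ep)$. Hence $\bar t,\bar s>0$ for small $\ep$, and Lemma~\ref{key} provides $i$ and $r$ satisfying \eqref{two}.

Write $P=(p',a)$ and $Q=(q',b)$, and set $p=(p',r+\mu)$ and $q=(q',r)$. Differentiating $\Psi$, we find
\[
a-b=\lambda(\bar u-\bar v),\qquad
b=2e^{\lambda\bar t}\,\frac{\bar t-\bar s}{\ep^2}\geq-\frac{M_1}\ep,\qquad
|p-q|=2e^{\lambda\bar t}\beta^2|(\bar x',\bar z)|\leq M_1\alpha.
\]
Since $a\geq b$, the first inequality in \eqref{two} gives $H_i(p,\bar u,(\bar x',\bar z),\bar t)\leq M_1/\ep$. By coercivity, $p$ and $q$ lie in a ball which depends on $\ep$ but not on $\alpha$ or $\beta$. Let $\omega_\ep$ be a modulus of continuity of all the $H_i$ for gradients in this ball and $|u|\leq M^2$. Subtracting the inequalities in \eqref{two}, we get
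\begin{align*}
\lambda(\bar u-\bar v)&\leq H_i(q,\bar v,(\bar y',\bar z),\bar s)-H_i(p,\bar u,(\bar x',\bar z),\bar t)\\
&\leq C(\bar u-\bar v)+CM\ep+\omega_\ep\big((M+M_1)\alpha\big).
\end{align*}
Thus $\delta\leq CM\ep+\omega_\ep((M+M_1)\alpha)$. Letting $\alpha\to0$ and then $\ep\to0$ gives a contradiction.
\end{proof}

\section{Time dependent junctions: existence}\label{sec:ex}

We now prove Theorem~\ref{main}(b). Uniqueness follows from (a). The construction is the usual one by Perron's method. We give the details in order to check the junction condition and the uniform continuity of the solution.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
\emph{Step 1: barriers.} For $\kappa>0$ choose a bounded Lipschitz function $g$ on $\Pi$, with Lipschitz constant $N$, such that $|g-u_0|\leq\kappa$. By \eqref{H} and \eqref{Hb} there is $C_\kappa$ such that $|H_i(p,g(x),x,t)|\leq C_\kappa$ whenever $|p|\leq(K+1)N+|B|$. Let $\gamma$ solve $\gamma'=C\gamma+C_\kappa$ with $\gamma(0)=\kappa$, and put $w_\kappa^\pm=g\pm\gamma(t)$. Then $w_\kappa^-\leq u_0\leq w_\kappa^+$, and $|w_\kappa^\pm-u_0|\leq3\kappa$ for small $t$.

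If $\phi$ touches $w_\kappa^-$ from above at a point with $t>0$, then $\phi_t\leq-\gamma'$ and $|D_{x'}\phi|\leq N$ there. Away from $L$ we also have $|\phi_z|\leq N$. On $L$ the slopes $r_i=\phi_{i,z}$ are at least $-N$, so either $G(r)\leq0$, and there is nothing to check, or $|r_i|\leq KN+|B|$ for all $i$. In the remaining cases, therefore,
\[
\phi_t+H_i(D\phi_i,w_\kappa^-,x,t)\leq-\gamma'+C_\kappa+C\gamma=0.
\]
Thus $w_\kappa^-$ is a sub-solution. Symmetrically, $w_\kappa^+$ is a super-solution.

\smallskip
\noindent\emph{Step 2: the largest sub-solution.} Let $\mathcal S$ be the set of bounded sub-solutions $u$ such that $u\leq u_0+\omega_u(t)$ for some modulus $\omega_u$. Let $w=\sup_{u\in\mathcal S}u$, with semicontinuous envelopes $w_*$ and $w^*$. Since $w_\kappa^-\in\mathcal S$, Proposition~\ref{cp} gives $w_\kappa^-\leq w_*\leq w^*\leq w_\kappa^+$ for every $\kappa$. Hence $w$ is bounded and, for some modulus $\omega_0$,
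\begin{equation}\label{init}
u_0-\omega_0(t)\leq w_*\leq w^*\leq u_0+\omega_0(t).
\end{equation}

Suppose that $w^*-\phi$ has a local maximum at $X_0=(x_0,t_0)$, with $t_0>0$. Adding $\dist(\cdot,X_0)^2$ to $\phi$, we may assume that it is strict. Choose $u_n\in\mathcal S$ and $Y_n\to X_0$ with $u_n(Y_n)\to w^*(X_0)$, and let $X_n$ maximize $u_n-\phi$ on a small closed ball about $X_0$. Then $X_n\to X_0$ and $u_n(X_n)\to w^*(X_0)$. For each $n$, either $X_n$ lies on the junction and $G(\phi_{1,z},\ldots,\phi_{K,z})\leq0$ there, or $\phi_t+H_i(D\phi_i,u_n,x,t)\leq0$ at $X_n$ for a branch containing $X_n$. One of these $K+1$ alternatives occurs infinitely often, and it passes to the limit. Thus $w^*\in\mathcal S$, that is, $w=w^*$.

\smallskip
\noindent\emph{Step 3: $w_*$ is a super-solution.} Otherwise some $\phi$ touches $w_*$ from below at a point $X_0$ with $t_0>0$, and all the expressions in \eqref{eq} relevant to $X_0$ are negative there. Fix a small $\rho\in(0,t_0)$ and then a small $\eta\in(0,\rho^2/4)$. By continuity, the same expressions are negative for
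\[
\tilde\phi=\phi+\eta-\dist(\cdot,X_0)^2
\]
in the open ball of radius $\rho$ about $X_0$, which we take disjoint from the junction if $x_0\notin L$. A test function touching $\tilde\phi$ from above away from $L$ has the same space gradient and no larger time derivative. On $L$ it has no smaller normal slopes, hence no larger value of $G$. So $\tilde\phi$ is a sub-solution in the ball.

In the ball we have $\tilde\phi<w$ wherever $\dist(\cdot,X_0)\geq\rho/2$. Therefore the function equal to $\max(w,\tilde\phi)$ in the ball and to $w$ elsewhere belongs to $\mathcal S$. It exceeds $w$ somewhere, because $\tilde\phi(X_0)>w_*(X_0)$. This contradicts the definition of $w$.

\smallskip
\noindent\emph{Step 4: uniform continuity.} By \eqref{init}, Proposition~\ref{cp} applies to $w$ and $w_*$. It shows that $w=w_*$, so that $w$ is a continuous solution with initial value $u_0$, and that $w$ has a modulus of continuity $\omega$ in $\xi$ which does not depend on $z$.

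It remains to treat the variable $z$. Let $M>\osc w$ and $0<h\leq T$. Choose $N_h$ such that $H_i(p,u,x,t)>2M/h$ for all $i$ when $|p|\geq N_h$ and $|u|\leq\sup|w|$. Fix $\xi_0$ with $t_0\geq h$, a point $z_0\in I_i\setminus\{0\}$ and $\eta>0$. The function
\[
w(\xi,z)-\frac M{h^2}|\xi-\xi_0|^2-N_h|z-z_0|-\eta\,\frac{(z-z_0)^2}z,\qquad z\in I_i\setminus\{0\},
\]
attains its maximum at some $(\hat\xi,\hat z)$. Comparing with $(\xi_0,z_0)$ gives $|\hat\xi-\xi_0|<h$, so $\hat t>0$. If $\hat z\neq z_0$, then $w$ is touched from above by a test function with time derivative at least $-2M/h$ and with $z$-derivative at least $N_h$ in absolute value, against the choice of $N_h$. Hence $\hat z=z_0$, and the maximum is at most $w(\xi_0,z_0)+\omega(h)$. Letting $\eta\to0$ we obtain
\[
w(\xi_0,z)-w(\xi_0,z_0)\leq\omega(h)+N_h|z-z_0|.
\]
This extends to all $z,z_0\in I_i$ by continuity, and to $t_0<h$ with $3\omega(h)$ in place of $\omega(h)$. Since $h$ is arbitrary, $w\in BUC(\Pi\times[0,T])$.
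\end{proof}

We close by checking that, under \eqref{H}, condition \eqref{Hb} is necessary for existence. Coercivity and uniform continuity already bound $H_i(0,0,\cdot,\cdot)$ from below. Suppose that $u$ is a bounded sub-solution, and fix $A>\osc u/\min(1,T^2)$. For $x_0\in\Pi_i$ with $z_0\geq1$, the maximum of $u-A(|x-x_0|^2+(t-T)^2)$ over $\Pi_i\times[0,T]$ is attained at a point $(x,t)$ with $|x-x_0|<1$ and $t>0$. There $H_i(p,u(x,t),x,t)\leq2AT$ for some $|p|\leq2A$. Every point of $\Pi_i$ is within distance $2$ of such an $x$, so uniform continuity bounds $H_i(0,0,\cdot,\cdot)$ from above.

\end{document}
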